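# A short proof of Nam's theorem on determinantal ideals of extended Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nam determined the symbolic powers of the determinantal ideals of extended Hankel matrices and the primary decompositions of their products. He also proved that the products have linear resolutions and that the multi-Rees algebras are defined by Gröbner bases of quadrics. We give a short, self-contained proof of all these statements over an arbitrary field. It uses one exchange operation on chains, one greedy covering argument and one substitution.

## 1. Introduction

Let $K$ be a field, let $n,c\ge1$, and put $R=K[x_1,\dots,x_n]$ and $m=\lfloor (n+c)/(c+1)\rfloor$. For $1\le t\le m$, let $I_t$ be the ideal of $t$-minors of
$$X_t=(x_{j+(i-1)c})_{1\le i\le t,\ 1\le j\le n-(t-1)c}.$$
Expanding a minor along its last row shows that $I_{t+1}\subseteq I_t$.

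A *chain* is a sequence of integers $a=(a_1,\dots,a_t)$ with $a_p+c<a_{p+1}$ for all $p<t$. Its entries lie in $\{1,\dots,n\}$ unless we say otherwise. Write $x_a=x_{a_1}\cdots x_{a_t}$, and let $J_t$ be the ideal generated by the $x_a$ with $a$ of length $t$.

These chains index the main diagonals of the $t$-minors of $X_t$. Let $\Delta_a$ be the minor with diagonal $x_a$. We use the lexicographic order with $x_1>\dots>x_n$. The largest variable in a submatrix of $X_t$ occurs only in its upper left corner, so $\operatorname{in}(\Delta_a)=x_a$.

Put $I_0=J_0=R$. For a finite sequence $\lambda$ with parts in $\{0,\dots,m\}$, put
$$I_\lambda=\prod_i I_{\lambda_i},\qquad J_\lambda=\prod_i J_{\lambda_i},\qquad \gamma_t(\lambda)=\sum_i\max(\lambda_i-t+1,0).$$
Throughout, $\tau=(t_1,\dots,t_k)$ satisfies $m\ge t_1\ge\dots\ge t_k\ge1$.

**Theorem** (Nam [N]).

**(A)** *For $1\le t\le m$ the ideal $I_t$ is prime, and*
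$$I_t^{(s)}=\sum_{\gamma_t(\lambda)\ge s}I_\lambda=\sum_{e_t+2e_{t+1}+\dots+(m-t+1)e_m=s}I_t^{e_t}\cdots I_m^{e_m}.$$
*Its initial ideal is $\sum_{\gamma_t(\lambda)\ge s}J_\lambda$.*

**(B)** *There is a primary decomposition $I_\tau=\bigcap_{j=1}^{t_1}I_j^{(\gamma_j(\tau))}$, and $\operatorname{in}(I_\tau)=J_\tau$.*

**(C)** *The ideal $J_\tau$ has linear quotients, and $I_\tau$ has a linear resolution.*

**(D)** *The multi-Rees algebra $R[I_{t_1}T_1,\dots,I_{t_k}T_k]$ is defined by a Gröbner basis of quadrics with squarefree initial monomials. In particular, it is Koszul.*

### Previous proofs

For $c=1$, Conca [C] proved (A), (B) and the case $k=1$ of (D), and Conca and Herzog [CH] proved (C). Sullivant [S] reproved (A) for $c=1$ using secant ideals and Greene–Kleitman theory. Conca, Herzog and Valla [CHV] treated the Rees algebra of $I_2$ for every $c$.

The only proof of the whole theorem that I know is Nam's.

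- For (A) and (B), it uses the theory of joins and their initial ideals [SU, SS, S], perfect graphs, a Buchberger computation, and a case analysis of systems of intervals.
- For (C), it refers to an adaptation of [CH]. One can instead deduce the linear resolution from (D) by a theorem of Blum [B]; see also [BC].
- For (D), it introduces quasi-sorted tableaux, two families of relations and a multi-stage reduction. A term order is then obtained from a general theorem on Noetherian reduction relations.

Jafari [J] treats a larger family of ideals for $c=1$ by a similar reduction with three families of relations. For a single ideal, quasi-sorting reduces to ordinary sorting; see [LS], and [HKMR] for the monomial case. That simplification concerns chains of equal length, and [LS] takes the equality $\operatorname{in}(I_t^k)=J_t^k$ from [N].

### What is new

The contribution is the proof, which makes three simplifications.

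1. **One exchange** (Lemma 1) replaces the two families of relations, the separate lemma for balancing lengths, and the combinatorics of [CH]. It increases an explicit weight (Lemma 5). Hence the term order can be written down, and no reduction strategy or termination theorem is needed.
2. **One substitution** (Lemma 4) replaces joins, perfect graphs, the Buchberger computation and the Zariski–Nagata theorem. The primality of $I_t$ and the Gröbner basis property of its minors come out as consequences.
3. **A greedy covering** (Lemma 3) replaces the case analysis of intervals. It proves directly the case of the Greene–Kleitman theorem [GK] that is needed.

Beyond the elementary theory of Gröbner bases and symbolic powers, the proof of the Theorem quotes only two textbook facts on resolutions, both at the end of the proof of (C).

Several ideas are inherited. The greedy factorization, the induction on it, and the route from (A) to (B) come from [C, N]. The exchange is a shifted form of the min/max relation of Hibi rings, related to the block swaps in [N, J]. Ordering cells by columns and placing the largest entries first appears in Nam's uniqueness argument. Lemma 4 is an explicit version of the degeneration principle of [SU, SS, S]. The passage from binomials to quadrics in (D) is Sagbi lifting [CHV], which we carry out directly.

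## 2. Chains

**Lemma 1 (exchange).** *Let $a,b$ be chains of arbitrary integers, with entries $a_p,b_q$ such that $p\le q$ and*
$$b_q<a_p<b_{q+1}-c. \tag{1}$$
*The second inequality is omitted if $b_q$ is the last entry of $b$. For $h=0,\dots,p-1$, swap $a_{p-h}$ with $b_{q-h}$ whenever $a_{p-h}>b_{q-h}$. Then the resulting sequences $a',b'$ are chains.*

*Proof.* The termwise minimum and maximum of two chains of length $p$ are chains. So we need only check the places where the affected segments meet the other entries, when such entries exist:
$$a'_p\le a_p<a_{p+1}-c,\qquad b_{q-p}+c<b_{q-p+1}\le b'_{q-p+1},\qquad b'_q=a_p<b_{q+1}-c.\qquad\square$$

For example, with $c=2$, $p=2$ and $q=3$, the pair $(5,8),(1,4,7,12)$ becomes $(4,7),(1,5,8,12)$.

**Lemma 2.** *If $\gamma_j(\lambda)\ge\gamma_j(\tau)$ for $1\le j\le t_1$, then $J_\lambda\subseteq J_\tau$.*

*Proof.* Let $a,b$ be chains of lengths $p-1$ and $q$, where $1\le p\le q$. Append to $a$ the dummy entry $a_p=n+c+1$. Lemma 1 moves the dummy to the end of $b$, where we delete it. Hence
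$$J_qJ_{p-1}\subseteq J_{q-1}J_p. \tag{2}$$

Pad $\lambda$ and $\tau$ with zeros to the same length, and arrange $\lambda$ in weakly decreasing order. The hypothesis also holds for $j>t_1$, since then $\gamma_j(\tau)=0$. For each $l$, taking $r=\lambda_l$ gives
$$\lambda_1+\dots+\lambda_l=lr+\gamma_{r+1}(\lambda)\ge lr+\gamma_{r+1}(\tau)\ge t_1+\dots+t_l.$$

We show that these inequalities between partial sums imply $J_\lambda\subseteq J_\tau$, whether or not $\lambda$ is decreasing. Induct on $\sum_l\max(t_l-\lambda_l,0)$. If this is zero, the inclusion is clear. Otherwise take the first $l$ with $\lambda_l<t_l$. Some $i<l$ has $\lambda_i>t_i$, and so $\lambda_i>\lambda_l$. By (2), moving one unit from $\lambda_i$ to $\lambda_l$ can only enlarge $J_\lambda$. The move preserves the inequalities between partial sums and lowers the induction parameter. $\square$

The *greedy chain* $a$ of a monomial $u\ne1$ is defined as follows: $a_1$ is the least element of $\operatorname{supp}u=\{i:x_i\mid u\}$, and $a_{p+1}$ is the least element exceeding $a_p+c$, as long as there is one. Dividing by $x_a$ and repeating factors $u$ into chains. Let $\lambda(u)$ be the sequence of their lengths, and let $\Delta(u)\in I_{\lambda(u)}$ be the product of the corresponding minors. Then $\operatorname{in}\Delta(u)=u$.

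A *window* is a set $W_j=\{j-c,\dots,j\}$ with $1\le j\le n$. For $F\subseteq\mathbb Z$, let $o_F(u)$ be the number of factors $x_i$ of $u$ with $i\notin F$, counted with multiplicity.

**Lemma 3 (covering).** *For every monomial $u$ and every $r\ge0$, some union $F$ of at most $r$ windows satisfies $o_F(u)\le\gamma_{r+1}(\lambda(u))$.*

*Proof.* Induct on $\deg u$, the case $u=1$ being trivial. Write $u=x_au'$, where $a$ is the greedy chain, of length $t$. By construction, every window $W_j$ with $j\in\operatorname{supp}u$ contains an entry of $a$.

Choose $F'$ for $u'$ by induction, and cover $E=F'\cap\operatorname{supp}u$ again, from the right. That is, let $j_1=\max E$, let $j_2$ be the largest element of $E$ below $j_1-c$, and so on. This gives $h\ge0$ elements. No window contains two of them, so $h\le r$.

The windows $W_{j_1},\dots,W_{j_h}$ cover $E$. They are disjoint, so they contain $h$ different entries of $a$. Add at most $r-h$ windows so that the union $F$ contains at least $\min(r,t)$ entries of $a$. Since $E\subseteq F$,
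$$o_F(u)\le o_{F'}(u')+\max(t-r,0)\le\gamma_{r+1}(\lambda(u)).\qquad\square$$

## 3. Symbolic powers and products

Let $B$ be a commutative $K$-algebra. Call $v\in B^n$ *geometric* if there is $\rho\in B$ with $v_{i+c}=\rho v_i$ for $1\le i\le n-c$.

Fix $r\ge0$. The generic sum of $r$ geometric vectors is the vector $\xi$ with coordinates
$$\xi_{e+hc}=\sum_{l=1}^r y_{le}z_l^h\qquad(1\le e\le c,\ h\ge0,\ e+hc\le n)$$
in the polynomial ring $A=K[y_{le},z_l]$. Every sum of at most $r$ geometric vectors in $B^n$ is the image of $\xi$ under a homomorphism $A\to B$. Define the prime ideal
$$P_r=\{f\in R:f(\xi)=0\}.$$

At a geometric vector, all rows of $X_t$ are multiples of the first. So $X_t$ has rank at most $r$ at $\xi$, that is, modulo $P_r$. Suppose $t>r$. In any $t\times t$ submatrix, elementary column operations over the local ring $R_{P_r}$ then produce $t-r$ columns with entries in the maximal ideal. Thus $I_t\subseteq P_r^{(t-r)}$, and therefore
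$$I_\lambda\subseteq P_r^{(\gamma_{r+1}(\lambda))}. \tag{3}$$

**Lemma 4 (substitution).** *If $0\ne f\in P_r^{(s)}$ and $F$ is a union of at most $r$ windows, then $o_F(\operatorname{in}f)\ge s$.*

*Proof.* Write $(x)$ for the ideal generated by $x_1,\dots,x_n$. Choose $g\notin P_r$ with $gf\in P_r^s$. The substitution $x\mapsto\xi+x$ sends $P_r$ into $(x)A[x]$. It sends $g$ to a polynomial in $x$ whose constant term $g(\xi)$ is nonzero. As $A$ is a domain, $f(\xi+x)\in(x)^sA[x]$. Specializing gives
$$f(v+x)\in(x)^sB[x]\quad\text{for every sum $v\in B^n$ of at most $r$ geometric vectors.} \tag{4}$$

Choose an integer $N>\max(1,\deg f)$, and put $w_i=N^{n-i}$ for all integers $i\le n$. Give $x_i$ weight $w_i$. Then $u=\operatorname{in}f$ is the unique monomial of $f$ of largest weight, which we denote by $w(u)$.

For a window $W=W_j$, define integers $d_i=d_i^W$, for $i\le n$, by
$$d_i=0\quad(i\in W),\qquad d_i-d_{i-c}=(w_i-w_{i-c})-(w_j-w_{j-c}).$$
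This is well defined: $W$ meets every residue class modulo $c$, and its only congruent elements are $j-c$ and $j$, for which the recurrence reads $0=0$. Since $w_i-w_{i-c}=N^{n-i}(1-N^c)$ is strictly increasing in $i$, the difference $d_i-d_{i-c}$ has the sign of $i-j$. Moving away from $W$ in steps of $c$, in either direction, we conclude that $d_i>0$ for all $i\notin W$.

Take an indeterminate $y_W$ for each of the windows forming $F$, and let $B=K[z^{\pm1},y_W]$. The vector $(y_Wz^{w_i-d_i^W})_{i=1}^n$ is geometric, with ratio $z^{w_j-w_{j-c}}$. Apply (4) to the sum of these vectors and rescale each $x_i$ by $z^{w_i}$. We find that the substitution
$$x_i\longmapsto z^{w_i}\Big(x_i+\sum_W y_Wz^{-d_i^W}\Big)$$
sends $f$ into $(x)^sB[x]$.

The coefficient of $z^{w(u)}$ in the result is a nonzero scalar times $u(x+\eta)$, where $\eta_i=\sum_{W\ni i}y_W$. Now $\eta_i\ne0$ exactly when $i\in F$, so the lowest $x$-degree occurring in $u(x+\eta)$ is $o_F(u)$. Hence $o_F(u)\ge s$. $\square$

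**Proof of (A).** Lemmas 3 and 4, with $r=t-1$, give
$$0\ne f\in P_{t-1}^{(s)}\quad\Longrightarrow\quad\gamma_t(\lambda(\operatorname{in}f))\ge s. \tag{5}$$
For such an $f$, (3) shows that $\Delta(\operatorname{in}f)$ also lies in $P_{t-1}^{(s)}$. Subtract a multiple of it to cancel the initial term of $f$, and repeat. It follows that
$$\{\Delta(u):\gamma_t(\lambda(u))\ge s\}\quad\text{is a $K$-basis of }P_{t-1}^{(s)}. \tag{6}$$
Together with (3), this gives $P_{t-1}^{(s)}=\sum_{\gamma_t(\lambda)\ge s}I_\lambda$, with initial ideal $\sum_{\gamma_t(\lambda)\ge s}J_\lambda$. For $s=1$ we get $P_{t-1}=I_t+\dots+I_m=I_t$, so $I_t$ is prime.

Finally, lowering a part of $\lambda$ by one enlarges $I_\lambda$ and lowers $\gamma_t(\lambda)$ by at most one. Deleting a part smaller than $t$ can only enlarge $I_\lambda$ and does not change $\gamma_t(\lambda)$. So it suffices to sum over those $\lambda$ with $\gamma_t(\lambda)=s$ and all parts at least $t$. This is the second formula. $\square$

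The basis (6) also solves the membership problem for $I_t^{(s)}$.

**Proof of (B).** Let $Q=\bigcap_{j=1}^{t_1}I_j^{(\gamma_j(\tau))}$. By (3), $I_\tau\subseteq Q$. If $0\ne f\in Q$ and $u=\operatorname{in}f$, then (5) and Lemma 2 give $u\in J_{\lambda(u)}\subseteq J_\tau$. Hence
$$J_\tau\subseteq\operatorname{in}(I_\tau)\subseteq\operatorname{in}(Q)\subseteq J_\tau.$$
Nested ideals with the same initial ideal coincide, so $I_\tau=Q$. The components are symbolic powers of primes, and are therefore primary. $\square$

## 4. Linear resolutions and the multi-Rees algebra

Put $t_0=1$ and $T_0=1$. Let $S$ be the polynomial ring over $K$ in variables $Y_{i,a}$, where $0\le i\le k$ and $a$ is a chain of length $t_i$. We call $i$ the *colour* of the variable, and identify $Y_{0,(j)}$ with $x_j$. Define
$$\Phi,\Psi:S\to R[T_1,\dots,T_k],\qquad \Phi(Y_{i,a})=\Delta_aT_i,\qquad\Psi(Y_{i,a})=x_aT_i.$$
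The image of $\Phi$ is the multi-Rees algebra. Extend the lexicographic order to $R[T_1,\dots,T_k]$. Then $\operatorname{in}\Phi(M)=\Psi(M)$ for every monomial $M\in S$.

The *fibre* of $M$ is the finite set of monomials with the same image under $\Psi$. All its members have the same number of factors of each colour. Indeed, the exponents of the $T_i$ determine these numbers for $i\ge1$, and the $x$-degree then determines the number for $i=0$.

Write $\|a\|$ for the sum of the entries of $a$. List the variables of $S$ by increasing colour, and within a colour by increasing $\|a\|$, breaking ties in a fixed way. The *tableau* of a monomial $M$ has the chains of its factors as rows, with multiplicity, left-justified and in this order from top to bottom. Order its cells column by column from left to right, and from top to bottom within a column.

An *inversion* is a pair of cells satisfying (1), where the earlier cell holds the entry $a_p$ of a row $a$ and the later cell holds the entry $b_q$ of a row $b$. Note that $p\le q$ automatically. Call $M$ *straight* if its tableau has no inversion.

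The two rows of an inversion belong to distinct variables, because chains increase. They are not both of colour $0$, because those rows are listed in increasing order. Since an inversion involves only two rows, $M$ is straight if and only if all its quadratic divisors are straight.

Define
$$\omega(Y_{i,a})=\Big(\sum_p(p-1)a_p,\ \ i\,\|a\|,\ \ i\,\|a\|^2\Big)\in\mathbb Z^3.$$
Extend $\omega$ additively to monomials, and order $\mathbb Z^3$ lexicographically. Note that $\omega(x_j)=0$.

**Lemma 5.** *Each fibre contains exactly one straight monomial. Its weight $\omega$ is strictly larger than that of every other monomial in the fibre.*

*Proof.* It suffices to prove the following two claims.

*Claim 1: a monomial with an inversion does not maximize $\omega$ in its fibre.*

Apply Lemma 1 to the inversion, replacing $Y_{i,a}Y_{j,b}$ by $Y_{i,a'}Y_{j,b'}$. The result lies in the same fibre. Put $D=\|a\|-\|a'\|=\|b'\|-\|b\|>0$. The first two coordinates of $\omega$ change by $(q-p)D$ and $(j-i)D$.

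If $p<q$, the weight increases. If $p=q$, then $a$ lies above $b$, so $i\le j$, and the weight increases if $i<j$. If $p=q$ and $i=j$, then $i\ge1$ and $\|a\|\le\|b\|$. The third coordinate then increases by $2iD(D+\|b\|-\|a\|)>0$.

*Claim 2: a fibre contains at most one straight monomial.*

The tableaux $U,V$ of two distinct monomials in a fibre are different fillings of the same cells with the same multiset of entries. Let $v$ be the largest number that occupies different sets of cells in $U$ and $V$. Let $e$ be the last cell that holds $v$ in exactly one of them, say $V(e)=v\ne U(e)$. Larger numbers occupy the same cells in both tableaux, so $U(e)<v$.

Since $v$ occurs equally often in $U$ and $V$, some cell $e'$ has $U(e')=v\ne V(e')$. By the choice of $e$, the cell $e'$ precedes $e$. If $e$ has a right neighbour, its entry in $V$ exceeds $v+c$, so it has the same entry in $U$. Thus $(e',e)$ is an inversion of $U$. $\square$

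**Proof of (C).** For each minimal monomial generator $u$ of $J_\tau$, let $M_u$ be the straight monomial with $\Psi(M_u)=uT_1\cdots T_k$. It has no factor of colour $0$. List the generators so that $\omega(M_u)$ weakly decreases. Fix $u$, and let $L$ be the ideal generated by its predecessors. We must show that $L:u$ is generated by variables.

Let $v$ be a monomial in $L:u$, say $vu=v'u'$ with $u'$ preceding $u$. Then $vM_u$ and $v'M_{u'}$ are distinct monomials of one fibre, and $\omega(vM_u)\le\omega(v'M_{u'})$. By Lemma 5, $vM_u$ is not straight. Both $v$ and $M_u$ are straight, so $x_lM_u$ is not straight for some variable $x_l$ dividing $v$.

Divisors of straight monomials are straight, so the straight monomial in the fibre of $x_lM_u$ has the form $x_{l'}M_{u''}$. By Lemma 5, $\omega(M_{u''})>\omega(M_u)$. Hence $u''$ precedes $u$, and $x_lu=x_{l'}u''\in L$. This proves that $J_\tau$ has linear quotients.

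An ideal generated in one degree with linear quotients has a linear resolution [HH, Proposition 8.2.1]. The graded Betti numbers of a homogeneous ideal are at most those of its initial ideal [HH, Corollary 3.3.3]. By (B), $I_\tau$ therefore has a linear resolution. $\square$

**Proof of (D).** For monomials of $S$, put $M'\prec M$ if
$$\Psi(M')<\Psi(M),\qquad\text{or}\qquad\Psi(M')=\Psi(M)\ \text{ and }\ \omega(M')>\omega(M).$$
Break the remaining ties by any fixed term order. This order is multiplicative and has $1$ as its least element, so it is a term order.

Let $M=Y_{i,a}Y_{j,b}$ be a quadratic monomial that is not straight; in particular, it is squarefree. Let $M'$ be the straight monomial of its fibre. Then $\Phi(M-M')=gT_iT_j$, where $g\in I_{t_i}I_{t_j}$ is a form of degree $t_i+t_j$ whose monomials are all smaller than $x_ax_b$.

If $g\ne0$, then (B) shows that $\operatorname{in}(g)T_iT_j=\Psi(M_1)$ for a quadratic monomial $M_1$ with colours $i,j$. Subtract a multiple of $\Phi(M_1)$ to cancel the initial term, and repeat. We obtain a quadric
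$$M-M'-\sum_l\kappa_lM_l\in\ker\Phi,\qquad \kappa_l\in K,\quad\Psi(M_l)<\Psi(M).$$
By Lemma 5, its initial monomial is $M$.

Division by these quadrics reduces any element of $\ker\Phi$ to a linear combination of straight monomials that still lies in $\ker\Phi$. By Lemma 5, the images of the straight monomials under $\Phi$ have distinct initial monomials, so they are linearly independent. The remainder is therefore zero, and the quadrics form a Gröbner basis of $\ker\Phi$. $\square$

## 5. Two complements

The Theorem is now proved. Two further results of [N] follow quickly from the same lemmas.

**Corollary 6.** *The multi-Rees algebra in (D) and the symbolic Rees algebra $\bigoplus_sI_t^{(s)}T^s$ are Noetherian normal Cohen–Macaulay domains.*

*Proof.* A window contains at most one entry of a chain. Hence $o_F(u)\ge\gamma_{r+1}(\lambda)$ whenever $u\in J_\lambda$ is a monomial and $F$ is a union of at most $r$ windows. Combine this with Lemmas 2 and 3 and with (B). It follows that $uT_1^{e_1}\cdots T_k^{e_k}$ lies in the initial algebra of the multi-Rees algebra if and only if
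$$o_F(u)\ge\sum_i e_i\max(t_i-r,0)$$
for all $0\le r<m$ and all unions $F$ of at most $r$ windows. Likewise, by Lemma 3 and (A), $uT^s$ lies in the initial algebra of the symbolic Rees algebra if and only if $o_F(u)\ge s$ for all unions $F$ of at most $t-1$ windows.

Both conditions are finite systems of homogeneous linear inequalities in the exponents, with integer coefficients. So both initial algebras are finitely generated normal semigroup rings. A subalgebra of a polynomial ring whose initial algebra is finitely generated and normal is itself finitely generated, normal and Cohen–Macaulay [CHV, Corollary 2.3]. $\square$

**Corollary 7.** *Let $k\ge1$ and $j_0=\max(1,m-k(m-t))$. Then $I_t^k=\bigcap_{j=j_0}^tI_j^{(k(t+1-j))}$, and this decomposition is irredundant.*

*Proof.* Put $Q_j=I_j^{(k(t+1-j))}$, so that $I_t^k=\bigcap_{j=1}^tQ_j$ by (B). Note that $\gamma_j(\lambda)-\gamma_{j+1}(\lambda)$ counts the parts of $\lambda$ that are at least $j$.

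If $1\le j<j_0$, then $(k-1)(m-j)<k(t-j)$. So $\gamma_{j+1}(\lambda)\ge k(t-j)$ forces $\lambda$ to have at least $k$ such parts. By (A), $Q_{j+1}\subseteq Q_j$, and $Q_j$ can be omitted.

If $j_0\le j\le t$, then $(k-1)(m-j)\ge k(t-j)$. We can therefore choose $\lambda$ with $k-1$ parts between $j$ and $m$ such that $\sum_i(\lambda_i-j)=k(t-j)$. Then $\gamma_j(\lambda)=k(t+1-j)-1$, while for $h>j$,
$$\gamma_h(\lambda)\ge k(t-j)-(k-1)(h-j-1)\ge k(t+1-h).$$
Append enough parts equal to $j-1$ to get $\gamma_h(\lambda)\ge k(t+1-h)$ for $1\le h<j$ as well. The monomial $u=\prod_i\prod_{p=0}^{\lambda_i-1}x_{1+p(c+1)}$ has $\lambda(u)=\lambda$, up to the order of the parts. By (3) and (5), $\Delta(u)$ lies in every $Q_h$ except $Q_j$. $\square$
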